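\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\Als}{\mathcal A\text{-}\limsup}
\newcommand{\cto}{\rightsquigarrow}

\title[A short proof of the unified cross theorem]
{A short proof of the unified cross theorem for separately holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Cross theorem, plurisubharmonic measure, Two-Constant Theorem,
Carleman formula, Hartogs extension property}

\begin{document}

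\begin{abstract}
We give a short proof of V.-A.~Nguy\^en's cross theorem, for arbitrary complex
manifolds, arbitrary approach regions and all targets with the Hartogs extension
property. For bounded functions the extension comes directly from the
Two-Constant Theorem, by the theorems of Hahn--Banach and Fubini. The proof uses
no holomorphic discs, no orthogonal bases and no earlier cross theorem.
Existence, boundary values and the estimate are obtained in full generality.
The uniqueness clause, as originally worded, is false for some approach regions;
we give a counterexample and prove a corrected version.
\end{abstract}
\maketitle

\section{Introduction}

Complex manifolds and complex spaces are Hausdorff, second countable, reduced
and finite dimensional. We write $E$ for the unit disc, $|g|_S$ for
$\sup_S|g|$, and psh for plurisubharmonic. On $\C^d$ we use the maximum norm.

We are concerned with the following question.

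\medskip
\noindent{\bf PROBLEM.} {\it Suppose that $D$ and $G$ are open sets in complex
manifolds and that $A\subset\overline D$, $B\subset\overline G$. To which open
subset of $D\times G$ do the separately holomorphic mappings on
$\big(A\times(G\cup B)\big)\cup\big((D\cup A)\times B\big)$ extend, and in what
sense does the extension attain the given values?}
\medskip

The interior case, $A\subset D$ and $B\subset G$, begins with Hartogs
\cite{ha}. Siciak \cite{si} and Zahariuta \cite{za} expressed the answer by
relative extremal functions. Nguy\^en Thanh V\^an and Zeriahi \cite{nz} obtained
it from doubly orthogonal bases. Shiffman \cite{sh2} and Alehyane--Zeriahi
\cite{az} treated mappings into complex spaces, and V.-A.~Nguy\^en \cite{nv1}
reached arbitrary manifolds by means of Rosay's theorem on discs \cite{ro}.
Jarnicki and Pflug \cite{jp1} remarked that they knew no way around this
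machinery even for open $A$ and $B$, and found one for Reinhardt sets.

The boundary case, $A\subset\partial D$ and $B\subset\partial G$, was solved by
Gonchar \cite{go} for plane Jordan domains and open boundary sets, and was
developed by Pflug and Nguy\^en \cite{pn1,pn2}. Both lines of work are described
in \cite{jp3,nv3}.

Theorem A of Nguy\^en's paper \cite{nv2} covers the two cases together. Its proof
there, the only one known to us, uses Rosay's theorem, a limit construction of
Poletsky discs, the boundary cross theorem of \cite{pn2}, a mixed cross theorem
obtained by conformal mapping, and the cross theorems of \cite{az,nv1}. Our
purpose is to prove the theorem without any of these. Apart from textbook facts,
we quote only the two background results of Subsection~\ref{ss:quoted}.

The main observation is that the Two-Constant Theorem, read through the
Hahn--Banach theorem, gives measures $\sigma^z_k$ on $A$ which recover the value
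at $z$ of a bounded holomorphic function, with control of their mass and of the
error. If $\tau^w_k$ are the corresponding measures on $B$, then a bounded
function $f$ is extended by
\begin{equation*}
\hat f(z,w)=\lim_{k\to\infty}\iint_{A\times B}f\,d\sigma^z_k\,d\tau^w_k .
\end{equation*}
This formula is valid on any manifold, wherever $A$ and $B$ lie. For general
targets we need a second observation: the level up to which $f(z,\cdot)$ extends
is a plurisuperharmonic function of $z$. That is a local property, so it can be
checked in coordinates, and this replaces Rosay's theorem.

Several ideas are borrowed. The formula above is an abstract version of the
Carleman-type integral used in one variable in \cite{go,pn2}. The duality between
two-constant inequalities and approximation of functionals is familiar in the
theory of optimal recovery (see \cite{ak}), and our convergence argument is the
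one behind real interpolation of bilinear maps \cite{lp}. The second observation
is modelled on the Hartogs radius. The use of level sets, and the plan of
thickening $A$ and $B$ to open sets, come from \cite{pn1,nv1,nv2}; we prove what
we need of them.

Section 2 states the theorem and explains the correction to its uniqueness
clause. Section 3 contains the tools from pluripotential theory. Bounded
functions are treated in Section 4 and open crosses in Section 5. Two local
lemmas are proved in Section 6, and the proof is completed in Section 7.
Section 8 gives the counterexample to unrestricted uniqueness.

\section{Preliminaries and statement of the main result}

\subsection{Approach regions and plurisubharmonic measure}
The notions of this subsection and the next are those of \cite{nv2}. Let $D$ be
open in a complex manifold $X$. A {\it system of approach regions} $\cA$ assigns
to each $\zeta\in\overline D$ a family $(\cA_\alpha(\zeta))_{\alpha\in I_\zeta}$
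of open subsets of $D$ having $\zeta$ in their closure; for $\zeta\in D$ they
form a basis of neighborhoods of $\zeta$. The system is {\it canonical} if at
every point the regions are the traces on $D$ of a basis of neighborhoods. If
$I_\zeta$ is empty, we give $\zeta$ the single region $D$. This does not change
the extremal functions of \cite{nv2}, and it only strengthens the existence
statement. A {\it tail} of $\cA_\alpha(\zeta)$ is its intersection with a
neighborhood of $\zeta$. Put
\[
(\Als\psi)(\zeta):=\sup_{\alpha\in I_\zeta}\
\limsup_{\cA_\alpha(\zeta)\ni z\to\zeta}\psi(z).
\]
If $\zeta\in D$ and $\psi$ is psh, this number is $\psi(\zeta)$.

Let $S\subset\overline D$, and let $O\subset D$ be an open set containing a tail
of every approach region at every point of $S$. A {\it competitor} for $(S,O)$ is
a psh function $\psi\le1$ on $O$ with $\Als\psi\le0$ on $S$. The upper
regularization of the supremum of all competitors is a psh function
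$\omega(\cdot,S,O)$ with values in $[0,1]$.

The set $S$ is {\it locally pluriregular at} $a\in\overline S$ if
\[
\big(\Als\omega(\cdot,S\cap U,D\cap U)\big)(a)=0
\]
for every open $U\ni a$. It is {\it locally pluriregular} if this holds at all
$a\in S$. For $A\subset\overline D$ let
\[
A^*:=(A\cap\partial D)\cup\{a\in\overline A\cap D:\ A\text{ is locally
pluriregular at }a\},
\]
and let $\tA$ be the union of all locally pluriregular sets $P$ with
$\overline P\subset A^*$. The {\it plurisubharmonic measure} of $A$ is
$\widetilde\omega(\cdot,A,D):=\omega(\cdot,\tA,D)$.

\subsection{Crosses and $\cA$-limits}
Let $G\subset Y$ be a second open set with a system of approach regions, and let
$B\subset\overline G$. We write
\begin{gather*}
W=\X(A,B;D,G):=\big(A\times(G\cup B)\big)\cup\big((D\cup A)\times B\big),\\
\widetilde W:=\X(\tA,\tB;D,G),\qquad
u:=\widetilde\omega(\cdot,A,D),\qquad v:=\widetilde\omega(\cdot,B,G),\\
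\Omega:=\{(z,w)\in D\times G:\ u(z)+v(w)<1\}.
\end{gather*}
In \cite{nv2} the set $\Omega$ is denoted by $\widehat{\widetilde W}$.

Let $Z$ be a complex space. A mapping $f:W\to Z$ is {\it separately continuous
and holomorphic} if $f(a,\cdot)$ is continuous on $G\cup B$ and holomorphic on
$G$ for each $a\in A$, and $f(\cdot,b)$ is continuous on $D\cup A$ and
holomorphic on $D$ for each $b\in B$. A mapping $g:\Omega\to Z$ has
{\it $\cA$-limit} $p$ at $(\zeta,\eta)$ if, for all $\alpha$ and $\beta$,
$g(z,w)\to p$ as $(z,w)\to(\zeta,\eta)$ in
$\Omega\cap(\cA_\alpha(\zeta)\times\cA_\beta(\eta))$. The condition is void if
$(\zeta,\eta)\notin\overline\Omega$.

A {\it chart} of $Z$ is an open subset biholomorphic to a closed analytic subset
of a polydisc $E^d$, with which we identify it. A mapping into $Z$ is
{\it bounded} if its image lies in a chart.

\subsection{Two classical results}\label{ss:quoted}
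The space $Z$ has the {\it Hartogs extension property} if, for $p\ge2$ and
$0<r<1$, every holomorphic mapping into $Z$ from
$\{(z',z_p)\in E^p:\ |z'|<r\text{ or }|z_p|>1-r\}$ extends holomorphically to
$E^p$.

\begin{theorem}[Shiffman \cite{sh1}]\label{t:sh}
If $Z$ has the Hartogs extension property, then every holomorphic mapping from a
domain of $\C^n$ into $Z$ extends to the envelope of holomorphy of that domain.
\end{theorem}

\begin{theorem}[Bedford--Taylor \cite{bt}; see also \cite{kl}]\label{t:bt}
Let $S$ be a subset of a ball $U\subset\C^n$.
\begin{itemize}
\item[1)] The points of $S$ at which $S$ is not locally pluriregular form a
pluripolar set.
\item[2)] Countable unions of pluripolar sets are pluripolar, and removing a
pluripolar set from $S$ does not change $\omega(\cdot,S,U)$.
\item[3)] If $S$ is a Borel set, then $\omega(\cdot,S,U)$ is the infimum of
$\omega(\cdot,K,U)$ over the compact sets $K\subset S$.
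\end{itemize}
\end{theorem}

\subsection{Statement of the main result}
For $U\subset X$ open and $0<\delta\le1$ put
\[
D(U,\delta):=\{z\in D\cap U:\ \omega(z,\tA\cap U,D\cap U)<\delta\}.
\]
We call this set a {\it cell at} $\zeta$ for every $\zeta\in\tA\cap U$. Cells
$G(V,\delta)$ are defined in the same way. A mapping $g\in\cO(\Omega,Z)$ is
{\it tame} (with respect to $f$) if, whenever $\zeta\in\tA\cap\partial D$ and
$v(w)<1$, the mapping $g(\cdot,w)$ sends some cell at $\zeta$ into a chart
containing $f(\zeta,w)$. For $Z=\C$ this means that $g(\cdot,w)$ is bounded on
some cell at $\zeta$.

\begin{thmA}
Let $D\subset X$ and $G\subset Y$ be open subsets of complex manifolds, each with
a system of approach regions. Let $A\subset\overline D$, $B\subset\overline G$,
and let $Z$ be a complex space with the Hartogs extension property. Assume that
$f:W\to Z$ has the following properties:
\begin{itemize}
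\item[(i)] $f$ is separately continuous and holomorphic;
\item[(ii)] every point of $\big((A\cap\partial D)\times(G\cup B)\big)\cup
\big((D\cup A)\times(B\cap\partial G)\big)$ has a neighborhood in $W$ on which
$f$ is bounded;
\item[(iii)] $f|_{A\times B}$ is continuous at every point of
$(A\cap\partial D)\times(B\cap\partial G)$.
\end{itemize}
Then there is a mapping $\hat f\in\cO(\Omega,Z)$ with $\cA$-limit
$f(\zeta,\eta)$ at every $(\zeta,\eta)\in W\cap\widetilde W$. Exactly one such
mapping is tame. If $Z=\C$ and $|f|_W<\infty$, it satisfies
\begin{equation}\label{e:est}
|\hat f(z,w)|\le|f|_{A\times B}^{\,1-u(z)-v(w)}\,|f|_W^{\,u(z)+v(w)},
\qquad(z,w)\in\Omega.
\end{equation}
\end{thmA}

This is Theorem A of \cite{nv2}, except that uniqueness is asserted there without
tameness. That assertion is false, even for $Z=\C$ and $f=0$ (Section 8). The
uniqueness statements on which it is based, \cite[Theorems 6.1 and 7.5]{nv2}, do
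assume boundedness or local boundedness. If $A\subset D$, or if $D$ carries the
canonical system, every mapping with the stated $\cA$-limits is tame, and so
uniqueness holds without restriction. By symmetry the same applies to $B$ and $G$.

\section{Cells and a Two-Constant Theorem}

Local pluriregularity is preserved by unions and by intersection with open sets.
Hence $\tA$ is locally pluriregular, and a cell at $\zeta$ contains a tail of
every approach region at $\zeta$. Since $D(U,\delta)$ decreases with $U$ and
$\delta$, the cells at $\zeta$ form a filter base. We write $z\cto\zeta$ for
convergence along it. Thus a limit as $z\cto\zeta$ is also a limit along every
approach region, and for $\zeta\in D$ it is an ordinary limit.

Let $\cK$ be the family of locally pluriregular sets whose closure is a compact
subset of $A^*$. It is stable under finite unions and under intersection with
open sets, and its union is $\tA$. It follows that replacing $(X,D,A)$ by
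$(U,D\cap U,A\cap U)$, for $U$ open, replaces $\tA$ by $\tA\cap U$.

We write q.e.\ for ``outside a locally pluripolar subset of $D$''. In particular,
no exception is allowed on $\partial D$.

\begin{lem}\label{l:reg}
{\rm 1)} For every open $U\subset X$,
\[
\omega(\cdot,\tA\cap U,D)=\inf\{\omega(\cdot,P,D):\ P\in\cK,\ P\subset U\}.
\]
{\rm 2)} $\tA\cap D=A^*\cap D$, and this set contains q.e.\ point of $A\cap D$.
\end{lem}

\begin{proof}
1) The inequality $\le$ is clear. The right side is the infimum of a downward
directed family of psh functions, so it is psh. It is a competitor for
$(\tA\cap U,D)$, because each point of $\tA\cap U$ lies in one of the sets $P$.

2) The set $T:=A^*\cap D$ is Borel: it consists of the $z\in D$ such that
$\omega(z,A\cap U,U)=0$ for all balls $U\ni z$ of a countable base of $D$. By
Theorem~\ref{t:bt}, it contains q.e.\ point of $A\cap D$ and is locally
pluriregular. Let $a\in T$, and let balls $U_j$ shrink to $a$. Choose compact
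sets $K_j\subset T\cap U_j$ with $\omega(a,K_j,U_j)<1/j$. By Theorem~\ref{t:bt}
again, $\{a\}\cup\bigcup_jK_j^*$ is locally pluriregular. Its closure lies in the
compact set $\{a\}\cup\bigcup_jK_j\subset T$. Hence $a\in\tA$.
\end{proof}

\begin{lem}\label{l:two}
Let $S$ be relatively open in $\tA$, and let $O\subset D$ be an open set
containing a cell at each point of $S$. Put $\omega:=\omega(\cdot,S,O)$ and
$O_\delta:=\{\omega<\delta\}$, where $0<\delta\le1$.
\begin{itemize}
\item[1)] $O_\delta$ contains a cell at each point of $S$.
\item[2)] If $\psi\le1$ is psh on $O_\delta$ and $\Als\psi\le0$ q.e.\ on
$A\cap S$, then $\psi\le\omega/\delta$. In particular, a bounded
$g\in\cO(O_\delta,\C^d)$ with $\Als|g|=0$ q.e.\ on $A\cap S$ vanishes
identically.
\item[3)] If a cell is chosen at q.e.\ point of $A\cap S$, then every component
of $O_\delta$ meets one of the chosen cells.
\item[4)] Two holomorphic mappings $O_\delta\to Z$ which have a common limit as
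$z\cto a$, for q.e.\ $a\in A\cap S$, are equal.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that 1) holds for all $\delta$, so that $\Als\omega=0$ on $S$. We
prove 2). If $a\in S\cap D$ and $U$ is a small ball around $a$, then $\psi\le0$
q.e.\ on $A\cap U$ by Lemma~\ref{l:reg}. Hence
$\psi(a)\le\omega(a,A\cap U,U)=0$. As $S\cap\partial D\subset A$, we get
$\Als\psi\le0$ on all of $S$. The function equal to $\max(\delta\psi,\omega)$ on
$O_\delta$ and to $\omega$ on $O\setminus O_\delta$ is psh, since
$\omega\ge\delta$ off $O_\delta$. It is a competitor for $(S,O)$, so
$\delta\psi\le\omega$. For the last assertion of 2) assume $|g|\le1$, take
$\psi=1+\epsilon\log|g|$, and let $\epsilon\to0$.

For $(S,O)=(\tA\cap U,D\cap U)$, Part 1) is true by definition, so 2) holds on
cells. In general, take a cell $D(U,\delta')\subset O$ at $a\in S$ with
$\tA\cap U\subset S$. On this cell every competitor for $(S,O)$, and hence
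$\omega$, is at most $\omega(\cdot,\tA\cap U,D\cap U)/\delta'$. Thus
$D(U,\delta\delta')\subset O_\delta$. This proves 1), and with it 2).

For 3), let $\psi$ be $0$ on the components which meet a chosen cell and $1$ on
the others. By 2), $\psi<1$. For 4), let $a$ be a nonexceptional point. Both
mappings send a small cell at $a$ into a compact subset of one chart. They agree
on this cell by 2), applied to their difference. Now use 3) and the identity
theorem.
\end{proof}

\begin{defi}
Let $F$ be a holomorphic mapping on an open set $\Omega'\subset D\times G$. We say
that $F$ {\rm matches $f$ at} $a\in A\cap\tA$ if, for every $w_0$ in the
projection of $\Omega'$ to $G$, $F(z,w)$ is defined and tends to $f(a,w_0)$ as
$z\cto a$ and $w\to w_0$. Matching at $b\in B\cap\tB$ is defined symmetrically.
\end{defi}

Suppose that every nonempty slice $\{z:(z,w)\in\Omega'\}$ is one of the sets
$O_\delta$ of Lemma~\ref{l:two}. By Part 4), at most one holomorphic mapping on
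$\Omega'$ matches $f$ q.e.\ on $A\cap S$. We call this fact, and its counterpart
in the variable $w$, {\it uniqueness on slices}.

\section{A cross theorem for bounded functions}

Let $H$ be the space of bounded continuous functions on $D\cup A$ which are
holomorphic on $D$, with the norm $|g|_D$.

\begin{lem}\label{l:car}
For $z\in D$ and $t\ge1$ there is a complex Borel measure $\sigma$ on $A$ such
that
\[
\Vert\sigma\Vert\le2t^{u(z)},\qquad
\Big|g(z)-\int_Ag\,d\sigma\Big|\le2t^{u(z)-1}|g|_D\quad\text{for all }g\in H.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:reg} there is $P\in\cK$ such that $\alpha:=\omega(z,P,D)$
satisfies $t^\alpha<2t^{u(z)}$. The set $K:=\overline P$ is a compact subset of
$(D\cup A)\cap\overline A$. The definition of $\omega$, applied to an affine
function of $\log|g|$, gives
\[
|g(z)|\le|g|_K^{1-\alpha}|g|_D^{\alpha}
=\big(t^\alpha|g|_K\big)^{1-\alpha}\big(t^{\alpha-1}|g|_D\big)^{\alpha}
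\le t^\alpha|g|_K+t^{\alpha-1}|g|_D .
\]
Extend the functional $(g|_K,g)\mapsto g(z)$ to $\mathcal C(K)\oplus H$ by the
Hahn--Banach theorem. We obtain a measure $\mu$ on $K$ with
\[
\Vert\mu\Vert\le t^\alpha,\qquad
\Big|g(z)-\int_Kg\,d\mu\Big|\le t^{\alpha-1}|g|_D .
\]
It remains to move $\mu$ onto $A$. Let $\epsilon>0$. By the Cauchy estimates,
$K\cap D$ is covered by countably many balls, each meeting $A$, on which every
$g\in H$ oscillates by at most $\epsilon|g|_D$. Hence there is a Borel map
$\pi:K\to A$, equal to the identity on $K\cap\partial D$, such that
$|g\circ\pi-g|_K\le\epsilon|g|_D$ for all $g\in H$. For small $\epsilon$ the
measure $\sigma:=\pi_*\mu$ has the required properties.
\end{proof}

\begin{theorem}\label{t:bdd}
Let $f:W\to\C$ be bounded, separately continuous and holomorphic. Then there is a
unique $\hat f\in\cO(\Omega,\C)$ which matches $f$ at all points of $A\cap\tA$ and
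of $B\cap\tB$. It satisfies \eqref{e:est}.
\end{theorem}

\begin{proof}
Uniqueness holds on slices. For the existence assume $|f|_W=1$. For
$k=0,1,\dots$ let $\sigma_k^z$ on $A$ and $\tau_k^w$ on $B$ be given by
Lemma~\ref{l:car} with $t=e^k$. Nothing is required of their dependence on $z$
and $w$. For $(z,w)\in\Omega$ put
\begin{gather*}
F_k(z,w):=\int_Af(a,w)\,d\sigma_k^z(a),\qquad
F'_l(z,w):=\int_Bf(z,b)\,d\tau_l^w(b),\\
I_{k,l}(z,w):=\iint_{A\times B}f\,d\sigma_k^z\,d\tau_l^w .
\end{gather*}
The integrands are measurable. Indeed, $f|_{A\times B}$ is separately continuous
on a product of separable metrizable spaces, hence jointly measurable. If
$v(w)<1$, then $f(\cdot,w)$ is the uniform limit on $A$ of the continuous
functions $\int f(\cdot,b)\,d\tau_l^w(b)$. The same applies to $f(z,\cdot)$.

Lemma~\ref{l:car} and Fubini's theorem give
\[
|F_k-I_{k,l}|\le4e^{ku(z)+l(v(w)-1)},\qquad
|F'_l-I_{k,l}|\le4e^{lv(w)+k(u(z)-1)}.
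\]
Put $\lambda:=1-u(z)-v(w)>0$. For $k\in\{l,l+1\}$ both bounds are at most
$4e^{1-l\lambda}$. So the sequence $F_0,I_{0,0},F'_0,I_{1,0},F_1,I_{1,1},\dots$
has a limit $\hat f(z,w)$, and with an absolute constant $C$,
\begin{equation}\label{e:conv}
|\hat f-F_k|+|\hat f-F'_k|+|\hat f-I_{k,k}|\le C\lambda^{-1}e^{-k\lambda}.
\end{equation}
The convergence is locally uniform, and $\hat f$ is locally bounded, because
$u+v$ is upper semicontinuous. Now $F_k$ is holomorphic in $w$ and $F'_k$ is
holomorphic in $z$. Hence $\hat f$ is separately holomorphic, and it is
holomorphic by Osgood's lemma.

Fix $w_0$ and $0<\delta<1-v(w_0)$. By dominated convergence, the integral defining
$F'_k(\cdot,w_0)$ is continuous on $\{u<1\}\cup A$. As $k\to\infty$ it converges
uniformly to $\hat f(\cdot,w_0)$ on $\{u<\delta\}$, and to $f(\cdot,w_0)$ on $A$.
Thus $\hat f(z,w_0)\to f(a,w_0)$ as $z\cto a\in A\cap\tA$. By \eqref{e:conv},
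$\hat f$ is bounded on the product of $\{u<\delta\}$ and a neighborhood of $w_0$,
so it is equicontinuous in $w$ there. Hence $\hat f$ matches $f$ at $a$. The
points of $B\cap\tB$ are treated in the same way.

Let $m:=|f|_{A\times B}$, so that $|I_{k,k}|\le4e^{k(1-\lambda)}m$. In
\eqref{e:conv} choose $k$ with $e^{-k-1}<m\le e^{-k}$, or let $k\to\infty$ if
$m=0$. We get $|\hat f|\le C'\lambda^{-1}m^\lambda$ with $C'$ absolute. Apply
this to $f^n$, whose extension is $\hat f^n$ by uniqueness. Taking $n$-th roots
and letting $n\to\infty$ gives $|\hat f|\le m^\lambda$, which is \eqref{e:est}.
\end{proof}

\begin{cor}\label{c:chart}
If $f$ is separately continuous and holomorphic with values in a chart
$Z_0\subset E^d$, then its componentwise extension $\hat f$ has values in $Z_0$.
\end{cor}

\begin{proof}
We have $|\hat f|\le1$. By Part 3) of Lemma~\ref{l:two}, each component of a slice
of $\Omega$ contains a point mapped into $E^d$. So $\hat f(\Omega)\subset E^d$ by
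the maximum principle. The set $Z_0$ is the common zero set of a family of
functions $h\in\cO(E^d,\C)$, and each $h\circ\hat f$ vanishes by uniqueness on
slices.
\end{proof}

\section{A cross theorem for open sets}

In this section only, $D$ and $G$ are complex manifolds, $A\subset D$ and
$B\subset G$ are open, and $u:=\omega(\cdot,A,D)$, $v:=\omega(\cdot,B,G)$. These
functions vanish on $A$ and on $B$ respectively, and the cross $W$ is open.

\begin{theorem}\label{t:open}
Let $Z$ have the Hartogs extension property and let $f\in\cO(W,Z)$. Then there is
a holomorphic mapping from $\widehat W:=\{(z,w):u(z)+v(w)<1\}$ to $Z$ which equals
$f$ on $W\cap\widehat W$.
\end{theorem}

We first prove a converse of the Two-Constant Theorem, by the test function
argument familiar from the theory of viscosity solutions.

\begin{lem}\label{l:crit}
Let $\rho$ be a real upper semicontinuous function on a complex manifold, and let
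$\kappa>0$. Suppose that, whenever $s<t<s+\kappa$, there is a psh function $\psi$
on $\{\rho<t\}$ such that $\rho\le\psi\le t$, and $\psi\le s$ on $\{\rho<s\}$.
Then $\rho$ is psh.
\end{lem}

\begin{proof}
The hypothesis passes to complex lines in local coordinates, so we work in $\C$.
If $\rho$ is not subharmonic, there are a harmonic $h_0$ and $\epsilon>0$ such
that $\rho-h_0+\epsilon|z|^2$ has a local maximum at some point $z_0$. Hence, near
a closed disc $\overline\Delta$ of center $z_0$ and radius $r$,
\[
\rho\le h-\epsilon|z-z_0|^2,\qquad\rho(z_0)=h(z_0),
\]
with $h$ harmonic. Choose $s<h(z_0)<t$ with $t-s<\min(\kappa,\epsilon r^2)$, and
take the corresponding $\psi$. Let $S$ be the component of $\Delta\cap\{s<h<t\}$
containing $z_0$. Then $\psi$ is defined on $S$, and at each $x\in\partial S$
either $h(x)=t$ or $\rho(x)<s$. In both cases
$\limsup_{S\ni z\to x}\psi(z)\le h(x)$. As $\psi(z_0)\ge h(z_0)$, the maximum
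principle gives $\psi=h>s$ on $S$. Therefore $\rho\ge s$ on $S$, and by
semicontinuity on $\overline S$. So $h=t$ on all of $\partial S$, which
contradicts $h(z_0)<t$.
\end{proof}

Put $G_c:=\{v<c\}$ for $0<c\le1$, and $G_0:=B$. For relatively compact Riemann
domains of holomorphy, the formula in the next lemma is due to Jarnicki and Pflug
\cite{jp2}.

\begin{lem}\label{l:lev}
For $0\le s<t\le1$ we have $\omega(\cdot,G_s,G_t)=(v-s)^+/(t-s)$ on $G_t$. In
particular (take $s=0$), every component of $G_t$ meets $B$.
\end{lem}

\begin{proof}
The inequality $\ge$ is clear. Put $\varphi:=s+(t-s)\,\omega(\cdot,G_s,G_t)$ and
let $\epsilon>0$. The function $\chi_1$ equal to $\max(v,\varphi-\epsilon)$ on
$G_t$ and to $v$ elsewhere is psh on $G$. Let $\chi$ be $v$ on $\{v<s\}$ and
$\chi_1$ on $\{v\ge s\}$. Then $\chi$ is upper semicontinuous, and
\[
v\le\chi\le\chi_1\le\max(\chi,s-\epsilon).
\]
Lemma~\ref{l:crit} applies to $\chi$: for levels $s'<t'<s'+\epsilon$, take
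$\psi=v$ if $t'\le s$ and $\psi=\chi_1$ if $t'>s$. So $\chi$ is psh. Since
$\chi\le1$ and $\chi=0$ on $B$, we get $\chi\le v$. Thus $\varphi-\epsilon\le v$
on $\{s\le v<t\}$, while $\varphi=s$ on $\{v<s\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
{\bf Step 1:} {\it $D$ and $G$ are open in Euclidean spaces.}

Treating each pair of components separately, we assume that $D$, $G$ are connected
and that $A$, $B$ are nonempty. Then $W$ is a domain contained in $\widehat W$,
and $\widehat W$ is connected by Lemma~\ref{l:lev}.

Exhaust $D$ by domains $D_k\Subset D$, and $A$ by nonempty open sets
$A_k\Subset A\cap D_k$. Choose $G^k$ and $B_k$ likewise. A function
$g\in\cO(W,\C)$ is bounded on $W_k:=\X(A_k,B_k;D_k,G^k)$. Since
$A_k\subset\tA_k$ and $B_k\subset\tB_k$, Theorem~\ref{t:bdd} extends $g|_{W_k}$ to
$\widehat W_k$. These domains increase, and the extensions are compatible by the
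identity theorem. Their union is $\widehat W$, because the decreasing limit of
$\omega(\cdot,A_k,D_k)$ is a competitor for $(A,D)$, and similarly for $B$.

Thus every holomorphic function on $W$ extends to $\widehat W$. The inclusion of
$W$ in its envelope of holomorphy therefore extends holomorphically to
$\widehat W$, and Theorem~\ref{t:sh} gives the extension of $f$.

\smallskip
\noindent{\bf Step 2:} {\it Suppose that the theorem holds for all pairs
$(U,G')$, where $U$ is open in a coordinate patch of $D$ and $G'$ is open in $G$.
Then it holds for $(D,G)$.}

For $0<c\le1$ let $O_c$ be the union of the open sets $U\subset D$ such that
$f|_{U\times B}$ extends holomorphically to $U\times G_c$. Every component of
$G_c$ meets $B$, so all these extensions agree with one another and with $f$. Put
\[
\rho(z):=\inf\big(\{1\}\cup\{1-c:\ z\in O_c\}\big).
\]
Then $\rho$ is upper semicontinuous, $0\le\rho\le1$, $\rho=0$ on $A$, and $f$
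extends to $\{(z,w):\rho(z)+v(w)<1\}$. It suffices to show that $\rho$ is psh, for
then $\rho\le u$.

We check the hypothesis of Lemma~\ref{l:crit} on a coordinate patch $U_0$. If
$s\le0$ or $s\ge1$, a constant $\psi$ will do. Let $0<s<1$. Put
$U:=U_0\cap\{\rho<t\}$ and $U':=U_0\cap\{\rho<s\}$, and then replace $t$ by
$\min(t,1)$. The mapping $f$, extended as above, is holomorphic on the cross
\[
(U'\times G_{1-s})\cup(U\times G_{1-t}).
\]
Let $\psi:=s+(t-s)\,\omega(\cdot,U',U)$. By the assumption of this step and
Lemma~\ref{l:lev}, $f$ extends to
\[
\Big\{(z,w)\in U\times G_{1-s}:\
\frac{\psi(z)-s}{t-s}+\frac{(v(w)-1+t)^+}{t-s}<1\Big\}.
\]
This is the set where $\psi(z)<t$ and $\psi(z)+v(w)<1$. Hence $\rho\le\psi$ where
$\psi<t$, and the same is trivially true where $\psi=t$. So $\psi$ is as required.

\smallskip
Steps 1 and 2 prove the theorem when $D$ is arbitrary and $G$ is open in a
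Euclidean space. By symmetry it holds when $D$ is open in a Euclidean space and
$G$ is arbitrary. A second application of Step 2 gives the general case.
\end{proof}

\section{Local and semi-local extensions}

We return to the notation and hypotheses of Theorem A. No boundedness is assumed
at interior points. We make up for this by a countable decomposition, a device
that goes back to Osgood and Hartogs and is used for mappings in \cite{sh2,az}.

Fix a countable base $(V_i)$ of $G$ and a countable cover of $Z$ by charts $Z_j$.
Put
\[
A_{ij}:=\{a\in A\cap D:\ f(a,V_i)\subset Z_j\}.
\]
A point $a\in A\cap\tA$ is {\it good} if every $A_{ij}$ containing $a$ is locally
pluriregular at $a$. In particular, all points of $\tA\cap\partial D$ are good. By
Theorem~\ref{t:bt} and Lemma~\ref{l:reg}, q.e.\ point of $A\cap D$ is good. Good
points of $B$ are defined symmetrically. Matching at good points is enough for
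uniqueness on slices.

\begin{lem}\label{l:prop}
Let $M=D(U,\delta)$ be a cell at a good point $\zeta$, let $N\subset G$ be open,
and let $F\in\cO(M\times N,Z)$ match $f$ at the good points of $U$. Let $G'$ be
open and relatively compact in the union of the components of $G$ that meet $N$.
Then, after shrinking $U\ni\zeta$ and $\delta$, the mapping $F$ extends to
$M\times(N\cup G')$ and still matches $f$ at the good points of $U$.
\end{lem}

\begin{proof}
Let $R$ be the set of $w\in G$ with the following property: there are a cell
$D(U',\delta')$ at $\zeta$, a neighborhood $V'$ of $w$, and a holomorphic mapping
on $D(U',\delta')\times V'$ which matches $f$ at the good points of $U'$. The set
$R$ is open and contains $N$. It suffices to show that it is closed in $G$.
Indeed, finitely many $V'$ then cover $\overline{G'}$. Over a common cell, the
corresponding mappings agree with one another and with $F$ by uniqueness on
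slices.

Let $w_1\in\overline R\cap G$. There are a neighborhood $V$ of $w_1$ and a chart
$Z_0\subset E^d$ such that $A_0:=\{a\in A:\ f(a,V)\subset Z_0\}$ contains $\zeta$
and
\begin{itemize}
\item is a neighborhood of $\zeta$ in $A$, if $\zeta\in\partial D$ (by (ii));
\item is locally pluriregular at $\zeta$, if $\zeta\in D$ (as $\zeta$ is good).
\end{itemize}
Take $w_0\in R$ close to $w_1$, and coordinates centered at $w_0$ whose unit
polydisc $\Delta$ satisfies $w_1\in\Delta\subset V$. Let $F$ and $M=D(U,\delta)$
now denote a mapping and a cell which show that $w_0\in R$. We may assume that
$A\cap U\subset A_0$ in the first case and that $U\subset D$ in the second. Since
$F$ matches $f$ at $\zeta$, we may also assume that
$F(M\times r\Delta)\subset Z_0$ for some $0<r<1$. Expand
\begin{equation}\label{e:ser}
F(z,w)=\sum_\nu c_\nu(z)w^\nu,\qquad|c_\nu|\le r^{-|\nu|}\ \text{ on }M.
\end{equation}
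Let $a\in A_0\cap U$ be good. As $z\cto a$, $c_\nu(z)$ tends to the $\nu$-th
Taylor coefficient of $f(a,\cdot)$, whose norm is at most $1$.

In the first case put $\theta:=\omega(\cdot,\tA\cap U,D\cap U)/\delta$ on $M$. In
the second put $\theta:=\omega(\cdot,A_0\cap U_0,U_0)$ on a ball $U_0\subset M$
around $\zeta$. In both cases $\theta(z)\to0$ as $z\cto\zeta$. Apply Part 2) of
Lemma~\ref{l:two}, respectively Part 2) of Theorem~\ref{t:bt}, to the functions
$\log|c_\nu|/(|\nu|\log(1/r))$, $\nu\ne0$. This gives
\[
|c_\nu|\le r^{-\theta|\nu|}.
\]
Choose $q<1$ with $w_1\in q\Delta$, and shrink the cell $M$ so that
$r^{-\theta}\le q^{-1/2}$ on it. Then \eqref{e:ser} converges uniformly on
$M\times q\Delta$. For each good $a\in A_0\cap U$, its sum $F(z,\cdot)$ tends to
$f(a,\cdot)$ uniformly on $q\Delta$ as $z\cto a$. Using this for $a=\zeta$ and
shrinking $M$ once more, we make the sum take values in $E^d$. By the identity
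theorem in $w$, it then takes values in $Z_0$. Finally, a good point
$a\in U\setminus A_0$ lies in $D$, hence in $M$. For such a point the equality
$F(a,\cdot)=f(a,\cdot)$ spreads from a neighborhood of $w_0$ to $q\Delta$. Thus
$w_1\in R$.
\end{proof}

\begin{lem}\label{l:loc}
Every point $(\zeta,\eta)\in A^*\times B^*$ has a neighborhood in $X\times Y$ on
whose intersection with $W$ the mapping $f$ is bounded.
\end{lem}

\begin{proof}
By (ii) we may assume that $\zeta\in D$ and $\eta\in G$. We use the following
consequence of the identity theorem, and its symmetric form.
\begin{itemize}
\item[$(*)$] Let $F$ be holomorphic on a product of balls
$U'\times V'\subset D\times G$. If $F(\cdot,b)=f(\cdot,b)$ for a nonpluripolar set
of $b\in B\cap V'$, then $F(a,\cdot)=f(a,\cdot)$ for all $a\in A\cap U'$.
\end{itemize}

Take balls $U\Subset D$ and $V\Subset G$ around $\zeta$ and $\eta$, and good
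points $a\in U$, $b\in V$. Choose a chart $Z_j\ni f(a,b)$, and neighborhoods
$U_1\subset U$ of $a$ and $V_1\subset V$ of $b$ from the fixed countable bases,
such that $f(a,V_1)$ and $f(U_1,b)$ lie in $Z_j$. The sets
\begin{align*}
A_1&:=\{a'\in A\cap U_1:\ f(a',V_1)\subset Z_j\},\\
B_1&:=\{b'\in B\cap V_1:\ f(U_1,b')\subset Z_j\}
\end{align*}
are locally pluriregular at $a$ and $b$. So $a\in\tA_1$ and $b\in\tB_1$ by
Lemma~\ref{l:reg}. Corollary~\ref{c:chart}, applied to $\X(A_1,B_1;U_1,V_1)$,
gives a holomorphic mapping $F$ near $(a,b)$. By $(*)$, it satisfies
$F(a',\cdot)=f(a',\cdot)$ for all $a'\in A$ near $a$.

By Lemma~\ref{l:prop}, $F$ extends to $U_2\times V$ for a ball $U_2\subset U$
around $a$. By $(*)$, $F(\cdot,b')=f(\cdot,b')$ on $U_2$ for all $b'\in B\cap V$.
Now apply Lemma~\ref{l:prop} in the other variable at each good point of $V$. The
resulting extensions are compatible because $U$ is connected. So $F$ extends to
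\[
(U_2\times V)\cup(U\times O),
\]
where $O\subset V$ is an open set containing all good points of $V$. We have
$\omega(\eta,O,V)\le\omega(\eta,B\cap V,V)=0$ and $\omega(\zeta,U_2,U)<1$. By
Theorem~\ref{t:open}, $F$ extends to a product of balls around $(\zeta,\eta)$.
There $F(\cdot,b')=f(\cdot,b')$ for all good $b'$, so two applications of $(*)$
give $F=f$ on $W$ near $(\zeta,\eta)$. The lemma follows from the continuity of
$F$.
\end{proof}

\section{The proof of Theorem A}

Call a pair of open sets $U\subset X$, $V\subset Y$ {\it admissible} if they are
finite unions of open sets $U_i$ and $V_j$ such that $f$ is bounded on each
$W\cap(U_i\times V_j)$. By Lemma~\ref{l:loc} and a Lebesgue number argument, any
two compact sets $K\subset A^*$ and $L\subset B^*$ are contained in an admissible
pair. For arbitrary open $U$ and $V$ put
\[
\Omega_{U,V}:=\{(z,w)\in D\times G:\
\omega(z,\tA\cap U,D)+\omega(w,\tB\cap V,G)<1\}\subset\Omega.
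\]

\noindent{\bf Step 1:} {\it For each admissible pair there is
$f_{U,V}\in\cO(\Omega_{U,V},Z)$ which matches $f$ at the good points of $U$ and of
$V$.}

Corollary~\ref{c:chart}, applied to the cross $W\cap(U_i\times V_j)$, gives a
mapping $F_{ij}$ on $D(U_i,\frac12)\times G(V_j,\frac12)$. By uniqueness on
slices, $F_{ij}=F_{ij'}=F_{i'j'}$ wherever the first and the last are defined. We
obtain a holomorphic mapping $F$ on $M\times N$, where
\[
M:=\bigcup_iD(U_i,\tfrac12),\qquad N:=\bigcup_jG(V_j,\tfrac12),
\]
and $F$ matches $f$ at the good points of $U$ and $V$.

Exhaust the union of the components of $G$ that meet $N$ by an increasing sequence
of relatively compact open sets $G'_k$, all of whose components meet $N$. Put
$G_k:=N\cup G'_k$, and define $D_k\supset M$ in the same way. By
Lemma~\ref{l:prop}, each good $a\in U$ has a cell $M_a\subset M$ such that $F$
extends to $M_a\times G_k$ and matches $f$ at $a$. These extensions are
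compatible, since every component of $G_k$ meets $N$. Let $A_k\subset M$ be the
union of the $M_a$, and define $B_k\subset N$ symmetrically. The sets
$A_k\times G_k$ and $D_k\times B_k$ intersect inside $M\times N$. So we have a
holomorphic mapping on the open cross $\X(A_k,B_k;D_k,G_k)$.

Put $u_k:=\omega(\cdot,\tA\cap U,D_k)$ and $v_k:=\omega(\cdot,\tB\cap V,G_k)$.
Part 2) of Lemma~\ref{l:two} gives $\omega(\cdot,A_k,D_k)\le u_k$ and
$\omega(\cdot,B_k,G_k)\le v_k$. Hence Theorem~\ref{t:open} provides an extension
$f_k$ on
\[
\Omega_k:=\{(z,w)\in D_k\times G_k:\ u_k(z)+v_k(w)<1\}.
\]
By Part 1) of Lemma~\ref{l:two}, $f_k$ matches $f$ at the good points of $U$ and
$V$. The sets $\Omega_k$ increase, and $f_{k+1}=f_k$ on $\Omega_k$ by uniqueness
on slices. The decreasing limit of the $u_k$, extended by $1$ to the components of
$D$ that miss $M$, is a competitor for $(\tA\cap U,D)$. It therefore equals
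$\omega(\cdot,\tA\cap U,D)$. The same holds for the $v_k$, so
$\bigcup_k\Omega_k=\Omega_{U,V}$.

\smallskip
\noindent{\bf Step 2:} {\it Construction of $\hat f$.}

For two admissible pairs, uniqueness on slices gives
\begin{equation}\label{e:comp}
f_{U,V}=f_{U',V'}\quad\text{on }\Omega_{U\cap U',V\cap V'}.
\end{equation}
Let $(z,w)\in\Omega_{U,V}\cap\Omega_{U',V'}$. By Lemma~\ref{l:reg} there are
$P\subset\tA\cap U$ and $Q\subset\tB\cap V$, with compact closures in $A^*$ and
$B^*$, such that $\omega(z,P,D)+\omega(w,Q,G)<1$. Choose $P'$, $Q'$ likewise for
$(U',V')$, and an admissible pair $(U'',V'')$ containing $P\cup P'$ and
$Q\cup Q'$. By \eqref{e:comp}, both $f_{U,V}$ and $f_{U',V'}$ agree with
$f_{U'',V''}$ at $(z,w)$.

Lemma~\ref{l:reg} also shows that every point of $\Omega$ lies in $\Omega_{U,V}$
for some admissible pair, which can be chosen to contain any given good point. So
the $f_{U,V}$ define a mapping $\hat f\in\cO(\Omega,Z)$ which matches $f$ at all
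good points. In particular $\hat f$ is tame. If $Z=\C$ and $f$ is bounded, then
$\hat f$ is the function of Theorem~\ref{t:bdd}, by uniqueness on slices. This
gives \eqref{e:est}.

\smallskip
\noindent{\bf Step 3:} {\it $\hat f$ has $\cA$-limit $f(\zeta,\eta)$ at every
$(\zeta,\eta)\in W\cap\widetilde W$.}

If $\eta\in G$ and $v(\eta)=1$, then $v=1$ near $\eta$ by the maximum principle,
and there is nothing to prove. The same holds if $\zeta\in D$ and $u(\zeta)=1$. We
exclude these points, and three cases remain.

If $(\zeta,\eta)\in D\times G$, then $(\zeta,\eta)\in\Omega$, because $u(\zeta)$
or $v(\eta)$ is zero. Suppose for instance that $\eta\in B$. Then
$\hat f(\cdot,\eta)=f(\cdot,\eta)$ on $\{u<1-v(\eta)\}$ by Part 4) of
Lemma~\ref{l:two}.

If exactly one of $\zeta$, $\eta$ is a boundary point, then that point is good,
and the limit follows from matching.

Finally, let $\zeta\in\partial D$, $\eta\in\partial G$ and $0<\epsilon<1$. By (ii)
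and (iii) there are neighborhoods $U$ of $\zeta$ and $V$ of $\eta$ such that $f$
maps $W\cap(U\times V)$ into a chart in $E^d$, independent of $\epsilon$, and
$|f-f(\zeta,\eta)|\le\epsilon$ on $(A\cap U)\times(B\cap V)$. By uniqueness on
slices, $\hat f$ agrees on $D(U,\frac14)\times G(V,\frac14)$ with the extension of
$f|_{W\cap(U\times V)}$ given by Corollary~\ref{c:chart}. The estimate of
Theorem~\ref{t:bdd}, applied to the components of $f-f(\zeta,\eta)$, gives
$|\hat f-f(\zeta,\eta)|\le2\sqrt\epsilon$ on this product of cells.

\smallskip
\noindent{\bf Step 4:} {\it Uniqueness.}

Let $g$ be tame with the same $\cA$-limits, and fix $w$ with $v(w)<1$. Let
$a\in A\cap\tA$ be good. On a small cell $D(U,\delta)$ at $a$, the mapping
$g(\cdot,w)$ takes values in a chart containing $f(a,w)$, and $\hat f(\cdot,w)$
takes values in a compact subset of this chart. Their difference is bounded and
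tends to $0$ along the approach regions at every point of $A\cap\tA\cap U$. So it
vanishes on the cell, by Part 2) of Lemma~\ref{l:two}. Part 3) of that lemma now
gives $g(\cdot,w)=\hat f(\cdot,w)$. This completes the proof of Theorem A.
\hfill$\square$

\section{A counterexample to unrestricted uniqueness}

The example is in the spirit of the classical examples of Luzin and Privalov on
radial limits. Let $D=G$ be the upper half-plane in $X=Y=\C$, and let
$A=B=(-1,1)$. Put
\[
C_k:=[-1,1]+i/k,\qquad K_k:=\{x+iy:\ |x|\le k,\ 1/k\le y\le k\}.
\]
Let $p_1:=1$. For $k\ge2$, Runge's theorem gives a polynomial $p_k$ with
$|p_k-p_{k-1}|<2^{-k}$ on $K_{k-1}$ and $|p_k|<2^{-k}$ on $C_k$. The limit $h$ of
the $p_k$ is holomorphic on $D$, and $h(i)\ne0$. For $k\ge2$ we have
$|h|<2^{1-k}$ on an open neighborhood $R_k\Subset D$ of $C_k$. Give each point of
$A$ the single approach region $\bigcup_{k\ge2}R_k$, and give all other points the
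canonical regions. Use the same system for $G$. Then $h$ tends to $0$ along the
approach region at every point of $A$.

The set $A$ is locally pluriregular. To see this, let $\zeta\in A$, let $U$ be an
open neighborhood of $\zeta$, and let $\psi$ be a competitor for
$(A\cap U,D\cap U)$. Choose $r>0$ so that the rectangle
$\Pi:=\{|x-\zeta|\le r,\ 0\le y\le r\}$ lies in $U$ and has its base in $A$. By
compactness, $\epsilon_k:=\sup_{C_k\cap\Pi}\psi^+\to0$. The harmonic function
\[
q(x+iy):=\frac{(x-\zeta)^2-y^2}{r^2}+\frac{2y}{r}
\]
is nonnegative on $\Pi$ and is at least $1$ on the top and on the vertical sides.
The maximum principle gives $\psi\le q+\epsilon_k$ on $\Pi\cap\{y\ge1/k\}$. Hence
$\omega(\cdot,A\cap U,D\cap U)\le q$ in the interior of $\Pi$, and $q(\zeta)=0$.

It follows that $\tA=A$, $\widetilde W=W$ and $\Omega\ne\varnothing$. The function
$f=0$ satisfies (i)--(iii). The functions $0$ and $h(z)h(w)$ are distinct elements
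of $\cO(\Omega,\C)$, and both have $\cA$-limit $0$ at every point of $W$.

\end{document}
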